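\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[hmargin=2.5cm,vmargin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mThm}{Main Theorem}

\newcommand{\im}{\operatorname{im}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}

\title{Moduli of asymptotically conical Spin(7)-manifolds\\ and deformations of Calabi--Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
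\maketitle

\begin{abstract}
We study the moduli space $\cM_\nu$ of torsion-free asymptotically conical (AC) Spin(7)-structures with a fixed cone and decay rate $\nu<0$. Lehmann showed that it is an orbifold for generic $\nu\in(-4,0)$. We show that it is a smooth manifold for every $\nu\in[-4-\kappa,0)$, where $\kappa>0$ is an eigenvalue on the link, and that it is locally a real analytic set for every $\nu<0$. We then answer Lehmann's question whether an AC Calabi--Yau 4-fold can be deformed to holonomy Spin(7). This is impossible for $\nu\le-2$. For every $\nu\in(-2,0)$ it happens on the canonical bundle of a suitable intersection of two quadrics in $\mathbb{P}^5$.
\end{abstract}

\section{Introduction}

Complete metrics with holonomy Spin(7) are Ricci-flat, and the \emph{asymptotically conical} (AC) ones are the natural models for resolving isolated singularities in Spin(7)-geometry. Examples are scarce. Those known to us are due to Bryant--Salamon \cite{BS}, Lehmann \cite{L2} and Chi \cite{Chi2}, and all have cohomogeneity one. In contrast there are many AC Calabi--Yau 4-folds, and each of them carries a torsion-free Spin(7)-structure.

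Fix a Spin(7)-cone $C$ with link $\Sigma$, and a manifold $M$ whose end is identified with that of $C$. Let $\cM_\nu$ be the space of torsion-free Spin(7)-structures on $M$ which approach $C$ like $r^\nu$, modulo diffeomorphisms decaying to the identity. Lehmann \cite{L1} proved that $\cM_\nu$ is an orbifold for generic $\nu\in(-4,0)$ and computed its dimension. His theorem leaves open whether orbifold points occur, and it excludes the critical rates and all rates $\nu\le-4$. He also asked whether $\cM_\nu$ can contain a deformation of a Calabi--Yau metric to a metric with holonomy Spin(7). We prove the following.

\begin{mThm}
Suppose that $C$ is not $\mathbb{R}^8$, and let $\kappa\in(0,4]$ be the smallest positive eigenvalue of $*d$ on $\Omega^3(\Sigma)$.
\begin{enumerate}
\item[(i)] For every $\nu<0$ the decaying diffeomorphisms act freely, and $\cM_\nu$ is Hausdorff and locally homeomorphic to a real analytic set.
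\item[(ii)] For every $\nu\in[-4-\kappa,0)$, critical or not, $\cM_\nu$ is a smooth manifold. Its dimension is given explicitly by the topology of $M$ and eigenspaces of $*d$ on $\Sigma$, and is purely topological if $\nu\le-4$.
\item[(iii)] If $\nu\le-2$ and one point of $\cM_\nu$ is Calabi--Yau, then all points are. If $\nu<-2$, it suffices that $C$ is Calabi--Yau.
\item[(iv)] For every $\nu\in(-2,0)$ there is an AC Calabi--Yau 4-fold which is the initial point of a smooth path in $\cM_\nu$ whose other points have holonomy exactly Spin(7).
\end{enumerate}
\end{mThm}

The precise statements are Theorems \ref{thm:moduli}, \ref{thm:rigid} and \ref{thm:examples}. We do not decide whether $\cM_\nu$ can be singular when $\nu<-4-\kappa$.

Moduli spaces of Spin(7)-structures were constructed by Joyce \cite{J} on compact manifolds and by Nordstr\"om \cite{N} on asymptotically cylindrical ones. Karigiannis--Lotay \cite{KL} treated AC $\mathrm{G}_2$-manifolds at generic rates. We follow Nordstr\"om and Lehmann in fixing the gauge with the Dirac operator, and we use Lehmann's count of closed anti-self-dual 4-forms. The additional ingredient for (i) and (ii) is a uniform estimate for isometries which are asymptotic to the identity. It shows that the stabilisers are trivial. It also lets us construct a slice at a generic rate slightly above $\nu$ and recover the rate $\nu$ afterwards. For asymptotically locally conical $\mathrm{G}_2$-manifolds, triviality of the stabiliser was recently proved by Foscolo--Haskins--Nordstr\"om \cite{FHN2}, using a canonical gradient flow on the end which goes back to Biquard and Hein. We also flow out to infinity, but use only an approximate dilation field.

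On compact manifolds, small deformations preserve the number of parallel spinors. Chi \cite{Chi1} observed that this can fail in the AC setting, by deforming an AC $\mathrm{G}_2$-metric to Ricci-flat metrics without special holonomy. Part (iii) is proved by an integration by parts in the spirit of Witten's proof of the positive mass theorem. The naive decay estimate only reaches $\nu<-3$, and a gap in the critical rates of 3-forms extends it to $-2$.

For (iv) we consider the cone over a K\"ahler--Einstein Fano threefold $B$ with $\mathrm{Ric}=8g_B$. An eigenvalue $m\in(0,8)$ of the Laplacian on 2-forms of $B$ gives an infinitesimal Spin(7)-deformation of the cone with rate $\sqrt{1+m}-3$. The ansatz for this form is known in Kaluza--Klein theory \cite{ES,PY}. We show that a Spin(7)-structure with this leading term has full holonomy. We then produce arbitrarily small $m$ by letting $B$ approach a nodal threefold whose smooth locus has larger second Betti number. This step relies on work of Spotti--Sun \cite{SS} and Chiu--Sz\'ekelyhidi \cite{CS}. As far as we know, the resulting metrics are the first AC metrics with holonomy Spin(7) whose cone is Calabi--Yau.

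\section{Preliminaries}

\subsection{Spin(7)-geometry}

We refer to \cite[Chapter 10]{J} and \cite[Section 2]{L1} for the following facts. A Spin(7)-structure is an admissible 4-form $\psi$. It determines a metric $g$, and it is torsion-free if $d\psi=0$. There are splittings
\[
\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21},\qquad
\Lambda^4_+=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27},\qquad
\Lambda^4_-=\Lambda^4_{35}.
\]
We have $\psi\wedge\omega=3*\omega$ on $\Lambda^2_7$ and $\psi\wedge\omega=-*\omega$ on $\Lambda^2_{21}$. An endomorphism $h$ acts on forms by $h\cdot\gamma=\frac{d}{dt}\big|_{t=0}(e^{th})^*\gamma$. The forms $h\cdot\psi$ fill out $T=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_-$, and the trace-free symmetric $h$ correspond bijectively to $\Lambda^4_-$. The admissible forms near $\psi$ are exactly
\[
\Pi(\xi)=\psi+\xi-\Theta(\xi),\qquad \xi\in T\text{ small},
\]
where $\Theta$ is a real analytic, Spin(7)-equivariant map into $\Lambda^4_{27}$ which vanishes to second order at $0$.

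Let $\psi$ be torsion-free. The Laplacian $\Delta$ preserves types and equals $\nabla^*\nabla$ on $\Lambda^1$ and on $\Lambda^2_7$. The operator $\slashed{D}X=\pi_{1\oplus7}\mathcal{L}_X\psi$ on vector fields is identified with the Dirac operator on negative spinors. A non-zero parallel section of $\Lambda^2_7$ reduces the holonomy to a subgroup of $\SU(4)$, and we then call $\psi$ \emph{Calabi--Yau}. In this case $\psi=\frac12\omega^2+\mathrm{Re}\,\Omega$, with $\omega\in\Lambda^2_7$, and primitive $(1,1)$-forms lie in $\Lambda^2_{21}$.

\begin{lemma}\label{lem:closed}
If $\psi$ is torsion-free, a closed section of $\Lambda^2_7$ is parallel.
\end{lemma}
\begin{proof}
It suffices to show that the wedge product $\Lambda^1\otimes\Lambda^2_7\to\Lambda^3=\Lambda^3_8\oplus\Lambda^3_{48}$ is onto, as both sides have rank 56. Take non-zero $\theta\in\Lambda^1$ and $\omega\in\Lambda^2_7$. Then $\theta\wedge\omega\wedge\psi=3\theta\wedge*\omega\ne0$, so $\theta\wedge\omega\notin\Lambda^3_{48}$. A non-zero element of $\Lambda^3_8$ is a $\mathrm{G}_2$-form on a hyperplane and is not divisible by a 1-form, so $\theta\wedge\omega\notin\Lambda^3_8$. The image is a submodule, and is therefore everything.
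\end{proof}

\subsection{AC Spin(7)-manifolds and their moduli spaces}

Let $(\Sigma,\varphi)$ be a compact connected nearly parallel $\mathrm{G}_2$-manifold, $d\varphi=4*\varphi$, other than the round $S^7$. The cone $C=(0,\infty)\times\Sigma$ carries the torsion-free structure $\psi_C=r^3dr\wedge\varphi+r^4*\varphi$ and the dilations $\delta_s(r,x)=(e^sr,x)$. Since $4$ is an eigenvalue of $*d$, we have $\kappa\le4$.

Let $M$ be a connected oriented 8-manifold. We fix an identification of the complement of a compact set with $\{r>R_0\}$, a function $\rho\ge1$ equal to $r$ near infinity, and a cut-off function $\chi$ supported on the end and equal to $1$ near infinity. The space $\cC^{k,\alpha}_\lambda$ consists of the sections $u$ for which $\rho^{j-\lambda}|\nabla^ju|$, $j\le k$, and the corresponding scale-invariant H\"older seminorm are bounded. The intersection of these spaces is the Fr\'echet space $\cC^\infty_\lambda$. The symbol $O(r^\lambda)$ always includes the bounds on derivatives.

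For $\nu<0$ let $\cX_\nu$ be the set of torsion-free Spin(7)-structures with $\psi-\chi\psi_C\in\cC^\infty_\nu$, with the $\cC^\infty_\nu$ topology. Fix a metric $\bar g$ on $M$ which equals the cylindrical metric $r^{-2}g_C$ on the end, with distance $\bar d$ and exponential map $\exp$. A vector field lies in $\cC^\infty_{\nu+1}$ exactly when it and all its $\bar g$-derivatives have $\bar g$-norm bounded by multiples of $\rho^\nu$. Let $\cG_{\nu+1}$ be the group of diffeomorphisms which near infinity equal $\exp X$ for some $X\in\cC^\infty_{\nu+1}$. Let $\cD_{\nu+1}\subset\cG_{\nu+1}$ be the subgroup generated by flows of time-dependent vector fields in $\cC^\infty_{\nu+1}$. The moduli space is
\[
\cM_\nu=\cX_\nu/\cD_{\nu+1}.
\]
We write $\Upsilon^4\colon H^4(M)\to H^4(\Sigma)$ for restriction, with real coefficients. We write $b^4_-(M)$ for the number of negative eigenvalues of the intersection form on the image of $H^4_{\mathrm{cs}}(M)$ in $H^4(M)$.

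\subsection{Analysis on AC Spin(7)-manifolds}

Fix $\psi\in\cX_\nu$. Let $P$ be $d+d^*$, $\slashed{D}$, or $\Delta$ on forms of some type, and let $\ell$ be its order. A rate is \emph{critical} for $P$ if the corresponding operator on $C$ annihilates a non-zero homogeneous section whose norm has that rate. The critical rates form a discrete set. We call $\mu$ \emph{generic} if $\mu$, $\mu+1$ and $\mu+2$ are non-critical for all these operators.

\begin{theorem}[{\cite{LM}, \cite{Ma}, \cite[Appendices A and B]{FHN1}}]\label{thm:LM}\hfill
\begin{enumerate}
\item[(i)] If $\lambda$ is non-critical, then $P\colon\cC^{k+\ell,\alpha}_\lambda\to\cC^{k,\alpha}_{\lambda-\ell}$ is Fredholm. Its image is the $L^2$-annihilator of the kernel of $P^*$ in $\cC^\infty_{\ell-8-\lambda}$.
\item[(ii)] Let $\sigma<\mu$, with $\sigma$ non-critical for $d+d^*$. Suppose that $u\in\cC^\infty_\mu(\Lambda^\bullet)$ and that $f=(d+d_C^*)u$ is $O(r^{\sigma-1})$ on the end. Then
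\[
u=\chi\sum_{\sigma<\lambda\le\mu}u_\lambda+u',\qquad u'\in\cC^\infty_\sigma,
\]
where $u_\lambda$ is homogeneous of rate $\lambda$ and $(d+d^*_C)u_\lambda=0$. The forms $u_\lambda$ and $u'$ depend linearly and continuously on $(u,f)$.
\end{enumerate}
\end{theorem}

The absence of logarithmic terms in (ii) is a special property of $d+d^*$, see \cite[Proposition A.7]{FHN1}.

We will use the maximum principle in two forms. If $\nabla^*\nabla u=0$, then $|u|$ is subharmonic. Hence on $M$ such a section vanishes if it tends to $0$ at infinity. This applies to harmonic spinors, 1-forms and sections of $\Lambda^2_7$. On $C$, comparison with the harmonic functions $\varepsilon(1+r^{-6})$ gives
\begin{equation}\label{eq:liouville}
\nabla^*\nabla u=0,\quad |u|\le cr^\lambda\text{ on }C,\quad -6<\lambda<0\qquad\Longrightarrow\qquad u=0.
\end{equation}

\subsection{Closed anti-self-dual 4-forms}

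Let $\cK(\lambda)$ be the space of closed anti-self-dual 4-forms on $C$ which are homogeneous of rate $\lambda$. Its elements are
\begin{equation}\label{eq:K}
r^{\lambda+3}dr\wedge\zeta-r^{\lambda+4}*\zeta,\qquad\text{where }\zeta\in\Omega^3(\Sigma),\quad *d\zeta=-(\lambda+4)\zeta,\quad d^*\zeta=0.
\end{equation}
In particular $\cK(\lambda)=0$ for $-4-\kappa<\lambda<-4$. Let $\cE(\lambda)$ be the space of those $\zeta$ in \eqref{eq:K} which lie in $\Omega^3_{27}(\Sigma)$. On $M$ put
\[
\cH_\mu=\{\gamma\in\cC^\infty_\mu(\Lambda^4_-)\mid d\gamma=0\},\qquad
\cV_\mu=\{X\in\cC^\infty_{\mu+1}(TM)\mid\slashed{D}X=0\}.
\]
Then $\mathcal{L}_X\psi\in\cH_\mu$ for $X\in\cV_\mu$. By the maximum principle $\cV_\mu=0$ if $\mu<-1$.

\begin{theorem}[{Lehmann \cite[Section 4]{L1}}]\label{thm:count}
Let $\mu\in(-4,0)$ be generic and $\psi\in\cX_\mu$. Then
\[
\dim\cH_\mu-\dim\cV_\mu=b^4_-(M)+\dim\im\Upsilon^4+\sum_{-4<\lambda<\mu}\dim\cE(\lambda),
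\]
and $\gamma\mapsto\Upsilon^4[\gamma]$ maps $\cH_\mu$ onto $\im\Upsilon^4$.
\end{theorem}

The next lemma is also due to Lehmann. We include a proof in H\"older spaces.

\begin{lemma}\label{lem:surj}
Let $\mu>-4$ be generic and $1\le k\le\infty$. For every $\theta\in\cC^{k,\alpha}_\mu(\Lambda^4_+)$ there is $\eta\in\cC^{k,\alpha}_\mu(\Lambda^4_-)$ with $d\eta=d\theta$.
\end{lemma}
\begin{proof}
Harmonic forms of rate $-8-\mu<-4$ are closed by integration by parts, and they lie in $\cC^\infty_\mu$. By Theorem \ref{thm:LM}(i) we can therefore write $\theta=\Delta u+\theta'$, with $u\in\cC^{k+2,\alpha}_{\mu+2}(\Lambda^4_+)$ and $\theta'$ closed. The Hodge star interchanges $d^*du$ and $dd^*u$. So $\eta=d^*du-dd^*u$ is anti-self-dual, and $d\eta=d\Delta u=d\theta$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $\psi\in\cX_\nu$ and $\nu\le\mu<0$. Suppose that $\eta\in\cC^\infty_\mu(\Lambda^4_-)$ and $d\eta\in\cC^\infty_{2\mu-1}$. If $\sigma\in(2\mu,\mu)$ is non-critical for $d+d^*$, then
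\[
\eta=\chi\sum_{\sigma<\lambda\le\mu}a_\lambda+\eta',\qquad a_\lambda\in\cK(\lambda),\quad\eta'\in\cC^\infty_\sigma.
\]
The terms depend linearly and continuously on $(\eta,d\eta)$.
\end{lemma}
\begin{proof}
We have $d^*\eta=*d\eta$ and $(d^*-d_C^*)\eta=O(r^{\mu+\nu-1})$. So $(d+d^*_C)\eta=O(r^{2\mu-1})$, and Theorem \ref{thm:LM}(ii) applies. Up to an error $O(r^{2\mu})$, $\eta$ is an anti-self-dual 4-form for $g_C$. Hence each homogeneous term is an anti-self-dual 4-form, and it is then closed.
\end{proof}

\section{The moduli space is a manifold}

\subsection{Isometries asymptotic to the identity and the stabiliser}

\begin{proposition}\label{prop:isom}
Let $\mathcal{Q}\subset\cX_\nu$ be compact and $\psi_1,\psi_2\in\mathcal{Q}$. Let $\Phi\colon(M,g_2)\to(M,g_1)$ be an isometry with $\bar d(\Phi(x),x)\to0$ at infinity. Then $\Phi\in\cG_{\nu+1}$. More precisely, $c^{-1}\rho\le\rho\circ\Phi\le c\rho$ on $M$, and $\Phi=\exp X$ on $\{r>R\}$ with $\|X\|_{\cC^k_{\nu+1}}\le c_k$. The constants $c$, $c_k$ and $R$ depend only on $\mathcal{Q}$.
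\end{proposition}
\begin{proof}
Isometries are smooth. All bounds below depend only on $\mathcal{Q}$.

\emph{Step 1.} No metric in $\mathcal{Q}$ is flat, because a complete flat manifold with maximal volume growth is $\mathbb{R}^8$. Their curvatures decay uniformly. So there is a compact set $M_0$ containing every point at which the norm of the curvature of some metric in $\mathcal{Q}$ is maximal. Thus $\Phi(M_0)$ meets $M_0$. As $\rho$ is uniformly comparable to $1+\mathrm{dist}(M_0,\cdot)$, we obtain $c^{-1}\rho\le\rho\circ\Phi\le c\rho$.

\emph{Step 2.} Let $V=\chi\,r\partial_r$ and $A_i=\nabla^{g_i}V-\mathrm{Id}$. Since $\nabla^C(r\partial_r)=\mathrm{Id}$, the $A_i$ are bounded in $\cC^\infty_\nu$. The vector field $W=\Phi^*V-V$ satisfies
\[
\nabla^{g_2}W=\Phi^*A_1-A_2 .
\]
By Step 1, and because $\Phi$ is an isometry, the right-hand side is bounded in $\cC^\infty_\nu$.

The annulus $[1,2]\times\Sigma\subset C$ has no non-zero parallel vector field $Y$. Indeed, $\langle Y,r\partial_r\rangle=rf$ has gradient $Y$, where $f$ is a function on $\Sigma$ with $\nabla^2f=-fg_\Sigma$, and $f=0$ by Obata's theorem. The Arzel\`a--Ascoli theorem then gives $\sup|Y|\le c\sup|\nabla^CY|$ for all vector fields $Y$ on this annulus. We rescale and absorb the term $\nabla^{g_2}-\nabla^C=O(r^{\nu-1})$. For large $R$ this gives
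\[
\sup_{[R,2R]\times\Sigma}|W|\le cR\sup_{[R,2R]\times\Sigma}|\nabla^{g_2}W|\le c'R^{\nu+1}.
\]
Hence $W$ is bounded in $\cC^\infty_{\nu+1}$.

\emph{Step 3.} Let $\tilde\delta_s$ be the flow of $V+W=\Phi^*V$. On $\{r>R\}$, for $R$ large, its forward trajectories go to infinity and $\Phi\circ\tilde\delta_s=\delta_s\circ\Phi$. The maps $\Phi_s=\delta_{-s}\circ\tilde\delta_s$ solve
\[
\partial_s\Phi_s=(\delta_s^*W)\circ\Phi_s,\qquad\Phi_0=\mathrm{id}.
\]
The dilations are translations of the cylinder. So $\delta_s^*W$ and each of its $\bar g$-derivatives are bounded by multiples of $e^{\nu s}r^\nu$, which is integrable over $s\in[0,\infty)$. By Gronwall's inequality $\Phi_s$ converges to a map $\exp X$, with $X$ bounded in $\cC^\infty_{\nu+1}$. Finally
\[
\bar d(\Phi(x),\Phi_s(x))=\bar d\big(\Phi(\tilde\delta_sx),\tilde\delta_sx\big)\longrightarrow0\quad\text{as }s\to\infty,
\]
so this limit is $\Phi$.
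\end{proof}

\begin{proposition}\label{prop:free}
The group $\cG_{\nu+1}$ acts freely on $\cX_\nu$.
\end{proposition}
\begin{proof}
Suppose that $\Phi^*\psi=\psi$. Proposition \ref{prop:isom} applies to all powers of $\Phi$ with the same constants. So $\mathrm{dist}_g(\Phi^jx,x)\le c\rho(x)^{\nu+1}$ for all $j\in\mathbb{Z}$ and all $x$ near infinity.

There is $c_0>0$ such that, for $x$ near infinity, the ball of radius $c_0\rho(x)$ about $x$ is convex and is close to a Euclidean ball after rescaling. The orbit of $x$ is much smaller than this ball. It therefore has a unique circumcentre $y$, which is fixed by $\Phi$. In normal coordinates at $y$, $\Phi$ is the orthogonal map $d\Phi_y$. The displacement bound at distance $c_0\rho(x)/2$ from $y$ gives $\|(d\Phi_y)^j-\mathrm{Id}\|\le c'\rho(x)^\nu$ for all $j$. The right-hand side is less than $1$ for $\rho(x)$ large, which forces $d\Phi_y=\mathrm{Id}$. Hence $\Phi=\mathrm{id}$.
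\end{proof}

\begin{corollary}\label{cor:proper}
Let $\nu<\mu<0$.
\begin{enumerate}
\item[(i)] Suppose that $\psi_n\to\psi$ and $\psi_n'\to\psi'$ in $\cX_\nu$, and that $\Phi_n^*\psi_n=\psi_n'$ with $\Phi_n\in\cG_{\nu+1}$. Then there is $\Phi\in\cG_{\nu+1}$ with $\Phi^*\psi=\psi'$ such that, along a subsequence, $\Phi_n\Phi^{-1}=\exp X_n$ with $X_n\in\cC^\infty_{\nu+1}$ and $X_n\to0$ in $\cC^\infty_{\mu+1}$.
\item[(ii)] $\cM_\nu$ is Hausdorff.
\item[(iii)] The natural map $\cM_\nu\to\cM_\mu$ is injective.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The $\Phi_n$ are isometries between smoothly converging metrics, and $\rho\circ\Phi_n\le c\rho$. So a subsequence converges smoothly on compact sets to a diffeomorphism $\Phi$ with $\Phi^*\psi=\psi'$. The uniform bounds at infinity in Proposition \ref{prop:isom} give $\Phi\in\cG_{\nu+1}$, and convergence for the weaker weight.

(ii) If the $\Phi_n$ in (i) lie in $\cD_{\nu+1}$, then so does $\Phi$, because $\exp X_n\in\cD_{\nu+1}$ for large $n$. The orbit relation is therefore closed, and the quotient map is open.

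(iii) Suppose that $\Phi\in\cD_{\mu+1}$ relates two elements of $\cX_\nu$. Then $\Phi\in\cG_{\nu+1}$ by Proposition \ref{prop:isom}. Take an isotopy $\Phi_t$ in $\cG_{\mu+1}$ from the identity to $\Phi$, and write $\Phi_t=\exp X_t$ near infinity. Replace $X_t$ by $(1-\chi_R)X_t+t\chi_RX_1$, where $\chi_R(r)=\chi(r/R)$. For $R$ large this is an isotopy in $\cG_{\nu+1}$ with the same endpoints.
\end{proof}

\subsection{A slice at an arbitrary rate}\label{sec:slice}

Fix any $\nu<0$ and $\psi\in\cX_\nu$. Choose generic rates $\sigma<\nu<\mu<0$, so close to $\nu$ that $2\mu<\sigma$ and that $d+d^*$ has no critical rate in $[\sigma,\mu]$ except possibly $\nu$. Consider
\[
L\colon\cC^{2,\alpha}_{\mu+1}(TM)\to\cC^{1,\alpha}_\mu(T),\qquad X\mapsto\mathcal{L}_X\psi .
\]
An element of $\ker L$ lies in $\cV_\mu$, and its flow fixes $\psi$. So $L$ is injective by Proposition \ref{prop:free}.

The operator $\slashed{D}=\pi_{1\oplus7}L$ is Fredholm. Choose a complement $S_+$ to its image which consists of smooth compactly supported forms. If $\mu>-8$, then $S_+=0$ by Theorem \ref{thm:LM}(i) and the maximum principle. Choose a closed complement $S_-$ to $L\cV_\mu$ in $\cC^{1,\alpha}_\mu(\Lambda^4_-)$, and put $S=S_+\oplus S_-$. Then
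\begin{equation}\label{eq:split}
\cC^{1,\alpha}_\mu(T)=\im L\oplus S .
\end{equation}

On anti-self-dual forms $d+d^*=(1+*)d$, and $d+d^*$ is Fredholm. So $d\colon S\to\cC^{0,\alpha}_{\mu-1}(\Lambda^5)$ has a left inverse modulo operators of finite rank. Hence its kernel $H$ is finite dimensional and its image is closed and complemented. Choose a bounded projection $q\colon S\to H$ and a bounded operator $G\colon\cC^{0,\alpha}_{\mu-1}(\Lambda^5)\to S$ with
\[
Gd=1-q,\qquad qG=0 .
\]
The map $\Theta$ is real analytic from a ball in $\cC^{1,\alpha}_\mu$ to $\cC^{1,\alpha}_{2\mu}$. By the implicit function theorem, for $\gamma$ in a ball $U\subset H$ about $0$, the equation
\begin{equation}\label{eq:kur}
\xi=\gamma+Gd\Theta(\xi)
\end{equation}
has a unique small solution $\xi(\gamma)\in S$. It is real analytic in $\gamma$, and $\xi(\gamma)=\gamma+O(|\gamma|^2)$. Put
\[
\psi_\gamma=\Pi(\xi(\gamma)),\qquad Z=\{\gamma\in U\mid d\psi_\gamma=0\}.
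\]
The set $Z$ is the zero set of an analytic map from $U$ to a Banach space. By the Noetherian property it is locally defined by finitely many analytic functions. If $\xi\in S$ is small and $d\Pi(\xi)=0$, then applying $G$ shows that $\xi$ solves \eqref{eq:kur} with $\gamma=q\xi\in Z$.

\begin{proposition}\label{prop:family}
After shrinking $U$, the following hold.
\begin{enumerate}
\item[(i)] If $\nu\ge-4$, then $Z=U$ and $H\cong\cH_\mu/L\cV_\mu$.
\item[(ii)] The map $\gamma\mapsto\psi_\gamma$ is continuous from $Z$ to $\cX_\nu$, and
\begin{equation}\label{eq:lead}
\psi_\gamma=\psi+\chi\,a(\gamma)+O(r^\sigma),\qquad a(\gamma)\in\cK(\nu).
\end{equation}
\item[(iii)] If $Z=U$, then $\psi_\gamma$ and $a(\gamma)$ are smooth in $\gamma$, and $\gamma=\chi\,Da_0(\gamma)+O(r^\sigma)$ for all $\gamma\in H$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Here $\mu>-4$, so $S=S_-$ and $H=\cH_\mu\cap S_-$. By Lemma \ref{lem:surj}, and since the forms in $L\cV_\mu$ are closed, $d\Theta(\xi)$ lies in $d(S)$. On $d(S)$ we have $dG=1$. Thus \eqref{eq:kur} implies $d\xi=d\Theta(\xi)$.

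(ii), (iii) For $\gamma\in Z$ write $\xi(\gamma)=\xi_++\xi_-$ with $\xi_\pm\in S_\pm$. Then
\[
(d+d^*)\xi_-=(1+*)\,d\big(\Theta(\xi_++\xi_-)-\xi_+\big).
\]
As $\xi$ is small in $\cC^0$, this quasilinear system for $\xi_-$ has uniformly injective symbol. Interior Schauder estimates on balls of radius comparable to $\rho$ give $\xi(\gamma)\in\cC^\infty_\mu$. Applied to differences and difference quotients in $\gamma$, they show that $\xi(\gamma)\in\cC^\infty_\mu$ is continuous on $Z$, and smooth if $Z=U$.

Now $\Theta(\xi)\in\cC^\infty_{2\mu}$ and $\xi_+$ has compact support, so $d\xi_-\in\cC^\infty_{2\mu-1}$. Lemma \ref{lem:decay} gives $\xi(\gamma)=\chi\,a(\gamma)+O(r^\sigma)$, with the same dependence on $\gamma$. This proves (ii). Differentiating at $\gamma=0$ gives the last claim of (iii).
\end{proof}

\begin{proposition}\label{prop:chart}
After shrinking $U$, the map $\gamma\mapsto[\psi_\gamma]$ is a homeomorphism from $Z$ onto an open neighbourhood of $[\psi]$ in $\cM_\nu$. If $\nu\ge-4$, these charts have smooth transition maps.
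\end{proposition}
\begin{proof}
Let $\mathrm{pr}$ be the projection of $\cC^{1,\alpha}_\mu(\Lambda^4)$ onto $\im L$ along $S\oplus\cC^{1,\alpha}_\mu(\Lambda^4_{27})$, which exists by \eqref{eq:split}. Consider the equation
\begin{equation}\label{eq:gauge}
\mathrm{pr}\big((\exp X)^*\tilde\psi-\psi\big)=0 .
\end{equation}
Its left-hand side is $k$ times continuously differentiable in $(X,\tilde\psi-\psi)\in\cC^{2,\alpha}_{\mu+1}\times\cC^{k+3}_\mu$, for $X$ small. Its derivative in $X$ at $(0,\psi)$ is the isomorphism $L$. So for every 4-form $\tilde\psi$ in a $\cC^4_\mu$-neighbourhood of $\psi$ it has a unique small solution $X$. The $T$-component of $(\exp X)^*\tilde\psi-\psi$ then lies in $S$. Let $s(\tilde\psi)\in H$ be its image under $q$. The map $s$ is $k$ times continuously differentiable for the $\cC^{k+3}_\mu$-norm, and $s(\psi_\gamma)=\gamma$ for small $\gamma\in Z$.

Suppose in addition that $\tilde\psi\in\cX_\nu$. Then $(\exp X)^*\tilde\psi$ is closed and equals $\Pi(\xi)$ for a small $\xi\in S$. It is therefore $\psi_\gamma$ with $\gamma=s(\tilde\psi)\in Z$. Both $\tilde\psi$ and $\psi_\gamma$ lie in $\cX_\nu$, so Proposition \ref{prop:isom} improves the decay of $X$ to $X\in\cC^\infty_{\nu+1}$. Hence $\exp X\in\cD_{\nu+1}$ and $[\tilde\psi]=[\psi_{s(\tilde\psi)}]$.

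Shrink $U$ so that all $\psi_\gamma$ lie in the domain of $s$. For $Z'\subset Z$ open, the union of the orbits of the $\psi_\gamma$ with $\gamma\in Z'$ is $\cD_{\nu+1}\cdot(s^{-1}(Z')\cap\cX_\nu)$, which is open. So $Z\to\cM_\nu$ is continuous and open.

If this map were not injective near $0$, there would be $\gamma_n\ne\gamma_n'$ tending to $0$ and $\Phi_n\in\cD_{\nu+1}$ with $\Phi_n^*\psi_{\gamma_n}=\psi_{\gamma_n'}$. By Corollary \ref{cor:proper}(i) and Proposition \ref{prop:free}, along a subsequence $\Phi_n=\exp X_n$ with $X_n\to0$ in $\cC^{2,\alpha}_{\mu+1}$. Both $X_n$ and $0$ solve \eqref{eq:gauge} for $\tilde\psi=\psi_{\gamma_n}$. So $X_n=0$ and $\gamma_n=\gamma_n'$ for large $n$, a contradiction.

Finally let $\nu\ge-4$. A transition map is locally $\gamma\mapsto s'(\Phi^*\psi_\gamma)$, where $\Phi\in\cD_{\nu+1}$ is fixed and $s'$ belongs to the second chart. It is smooth by Proposition \ref{prop:family}.
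\end{proof}

The map $s$ is continuous for the $\cC^4_\mu$-norm. So the topology of $\cM_\nu$ does not change if $\cX_\nu$ is given the $\cC^\infty_\mu$ topology. The latter is second countable on $\cX_\nu$, and hence so is $\cM_\nu$.

\subsection{The $L^2$ regime}

For $\nu<-4$ Lemma \ref{lem:surj} is not available. We instead locate $\cM_\nu$ inside the manifold $\cM_{-4}$.

\begin{proposition}\label{prop:L2}
If $-4-\kappa\le\nu<-4$, then $\cM_\nu\to\cM_{-4}$ is a homeomorphism onto a smooth submanifold of dimension $b^4_-(M)$.
\end{proposition}
\begin{proof}
The map is continuous, and it is injective by Corollary \ref{cor:proper}(iii). Let $\psi\in\cX_\nu$, and take the chart $U$ of $\cM_{-4}$ at $\psi$, with $\sigma\in(\nu,-4)$. Here $H=\cH_\mu$. Define
\[
p\colon U\to\im\Upsilon^4,\qquad p(\gamma)=\Upsilon^4[\psi_\gamma].
\]
The form $\psi_C$ is exact, and the integral of a 4-form of rate less than $-4$ over a fixed cycle in $\{r\}\times\Sigma$ tends to $0$. So $p(\gamma)=0$ whenever $[\psi_\gamma]\in\cM_\nu$. By Theorem \ref{thm:count}, $p$ is a submersion near $0$, and $Y=p^{-1}(0)$ is a submanifold of dimension $b^4_-(M)$.

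Conversely, by \eqref{eq:K} we have $a(\gamma)=r^{-1}dr\wedge\zeta-*\zeta$ with $\zeta$ harmonic, and \eqref{eq:lead} gives $p(\gamma)=-[*\zeta]$. Hence for $\gamma\in Y$ we have $a(\gamma)=0$ and $\xi(\gamma)\in\cC^\infty_\sigma$. It follows that $d\xi=d\Theta(\xi)\in\cC^\infty_{2\sigma-1}$, where $2\sigma<-8\le\nu$. Apply Lemma \ref{lem:decay} again, with $\sigma$ as the initial rate and a non-critical target rate in $(2\sigma,\nu)$. As $\cK(\lambda)=0$ for $\nu<\lambda<-4$, we obtain $\xi(\gamma)\in\cC^\infty_\nu$, continuously in $\gamma\in Y$. Thus $Y$ is the image of $\cM_\nu$ in this chart, and the inverse map is continuous.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{thm:moduli}
Let $\nu<0$. The group $\cD_{\nu+1}$ acts freely on $\cX_\nu$, and $\cM_\nu$ is Hausdorff, second countable and locally homeomorphic to a real analytic set. If $\nu\ge-4-\kappa$ and $\cM_\nu$ is non-empty, then it is a smooth manifold with
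\[
\dim\cM_\nu=
\begin{cases}
b^4_-(M)&\text{if }-4-\kappa\le\nu<-4,\\[3pt]
b^4_-(M)+\dim\im\Upsilon^4+\displaystyle\sum_{-4<\lambda\le\nu}\dim\cE(\lambda)&\text{if }-4\le\nu<0.
\end{cases}
\]
\end{theorem}
\begin{proof}
Combine Corollary \ref{cor:proper} with Propositions \ref{prop:free}, \ref{prop:family}, \ref{prop:chart} and \ref{prop:L2}. For $\nu\ge-4$ the dimension is $\dim\cH_\mu-\dim\cV_\mu$. It is given by Theorem \ref{thm:count}, because $\cE(\lambda)=0$ for $\lambda\in(\nu,\mu]$.
\end{proof}

\section{The holonomy of AC deformations}

Let $\psi\in\cX_\nu$ and let $\omega\neq0$ be a parallel form on $M$. Then $\nabla^C\omega=O(r^{\nu-1})$, and integration along rays gives
\begin{equation}\label{eq:limit}
\omega=\omega_\infty+O(r^\nu)
\end{equation}
for a non-zero parallel form $\omega_\infty$ on $C$. In particular $C$ is Calabi--Yau if $\psi$ is. This section is about the converse.

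\subsection{Rates at most $-2$}

We need Lockhart's Hodge theorem \cite{Lo}. On an AC 8-manifold, the closed and co-closed $L^2$-forms of degree 3 are naturally isomorphic to $H^3_{\mathrm{cs}}(M)$, and those of degree 5 to $H^5(M)$. Both isomorphisms are compatible with taking de Rham classes.

\begin{theorem}\label{thm:rigid}
Let $\psi\in\cX_\nu$. Suppose either that $\nu<-2$, or that $\nu=-2$ and $\cX_{-2}$ contains a Calabi--Yau structure. Then every parallel section $\omega_C$ of $\Lambda^2_7$ on $C$ is the limit of a parallel section of $\Lambda^2_7$ on $(M,\psi)$. In particular $\psi$ is Calabi--Yau if $C$ is.
\end{theorem}
\begin{proof}
We may assume that $\nu\in(-3,-2]$. By \eqref{eq:liouville}, $\nu$ is non-critical for $\Delta$ on $\Lambda^2_7$. By Theorem \ref{thm:LM}(i) and the maximum principle, $\Delta\colon\cC^\infty_\nu(\Lambda^2_7)\to\cC^\infty_{\nu-2}(\Lambda^2_7)$ is onto. So we can correct $\pi_7(\chi\omega_C)$ to a harmonic section $\omega=\omega_C+O(r^\nu)$ of $\Lambda^2_7$. The 1-form $d^*\omega$ is harmonic and decays, so it vanishes. Hence $\beta=d\omega\in\cC^\infty_{\nu-1}$ is closed and co-closed. By Lemma \ref{lem:closed} it remains to show that $\beta=0$.

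If a homogeneous 3-form $r^\lambda(r^2dr\wedge u+r^3v)$ on $C$ is closed and co-closed, then
\[
du=(\lambda+3)v,\qquad d^*v=(\lambda+5)u,\qquad dv=0
\]
on $\Sigma$. Thus $\|du\|^2=(\lambda+3)(\lambda+5)\|u\|^2$, and the form vanishes if $-5<\lambda<-3$. If $\lambda=-3$, then $2\|u\|^2=\langle v,du\rangle=0$ and $v$ is harmonic.

We have $(d+d_C^*)\beta=O(r^{2\nu-2})$ and $2\nu-2\le-6$. So Theorem \ref{thm:LM}(ii) gives $\beta=\chi v+O(r^\sigma)$ for every non-critical $\sigma\in(-5,-4)$, where $v$ is a harmonic 3-form on $\Sigma$. Since $\beta$ is exact, $v$ has no periods and vanishes. Thus $\beta=O(r^\sigma)$, and $\beta\in L^2$.

Suppose that $\nu<-2$, and choose $\sigma<-7-\nu$. As $\omega_C=\frac12d(r\partial_r\lrcorner\,\omega_C)$, we have $\beta=d\tau$ with
\[
\tau=\omega-\tfrac12d(\chi\,r\partial_r\lrcorner\,\omega_C)\in\cC^\infty_\nu .
\]
Because $d^*\beta=0$,
\[
\int_{\rho\le R}|\beta|^2=\int_{\rho=R}\tau\wedge*\beta=O(R^{7+\nu+\sigma})\longrightarrow0 .
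\]

Now suppose that $\nu=-2$, and let $\omega'$ be the K\"ahler form of a Calabi--Yau structure in $\cX_{-2}$. For that structure, let $\beta'$ be an exact, co-closed $L^2$-form of degree 3. Then $\omega'\wedge\beta'$ is an exact harmonic $L^2$-form of degree 5, so it vanishes by Lockhart's theorem. Wedging with $\omega'$ is injective on 3-forms, so $\beta'=0$. Therefore $H^3_{\mathrm{cs}}(M)\to H^3(M)$ is injective. This is a topological statement, and Lockhart's theorem for $\psi$ now gives $\beta=0$.
\end{proof}

\subsection{A criterion for full holonomy}

Let $\psi_C=\frac12\omega_C^2+\mathrm{Re}\,\Omega_C$ be a Calabi--Yau cone. We write $\Lambda_\omega$ for the adjoint of wedging with $\omega_C$.

\begin{proposition}\label{prop:criterion}
Suppose that $M$ is simply connected and that $C$ has holonomy exactly $\SU(4)$. Let $-6<\lambda<0$ and $\sigma<\lambda$, and let $\psi\in\cX_\lambda$ satisfy
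\[
\psi=\psi_C+a+O(r^\sigma),\qquad a\in\cK(\lambda).
\]
If $d\Lambda_\omega a\ne0$, then $\psi$ has holonomy Spin(7).
\end{proposition}
\begin{proof}
Suppose that the holonomy is smaller. As $M$ is simply connected, there is a non-zero parallel form $\omega$ of degree 1 or 2 \cite[Section 2]{Br}. The only such forms on $C$ are the multiples of $\omega_C$. By \eqref{eq:limit} we may thus assume that $\omega=\omega_C+O(r^\lambda)$. The component $\pi_{21}\omega$ is parallel and decays, so $\omega\in\Lambda^2_7$.

Along a sequence $s\to\infty$ we have, smoothly on compact subsets of $C$,
\[
e^{-4s}\delta_s^*\psi=\psi_C+e^{\lambda s}(a+o(1)),\qquad
e^{-2s}\delta_s^*\omega=\omega_C+e^{\lambda s}(\tau+o(1)).
\]
Here $\tau$ is a closed 2-form on all of $C$ with $|\tau|\le cr^\lambda$. Write $a=h\cdot\psi_C$ with $h$ symmetric and trace-free. At each point $e^{-4s}\delta_s^*\psi=A_s^*\psi_C$, with $A_s=\mathrm{Id}+e^{\lambda s}(h+o(1))$. The pull-back of $e^{-2s}\delta_s^*\omega$ by $A_s^{-1}$ has type 7 for $\psi_C$. Therefore
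\[
\tau=\tau_0+\tau_7,\qquad\tau_0=h\cdot\omega_C,\qquad\tau_7\in\Lambda^2_7 .
\]

Split $h=h'+h''$ into its complex linear and antilinear parts. Then $h''\cdot\omega_C=0$ and $h'\cdot\Omega_C=0$. So $\tau_0=h'\cdot\omega_C$ is a primitive $(1,1)$-form, and
\[
a=\omega_C\wedge\tau_0+\mathrm{Re}(h''\cdot\Omega_C).
\]
The last term is primitive, because $\omega_C\wedge(h''\cdot\Omega_C)=h''\cdot(\omega_C\wedge\Omega_C)=0$. Hence $\Lambda_\omega a=2\tau_0$. Since $a$ is co-closed and $\Lambda_\omega$ commutes with $d^*$, we have $d^*\tau_0=0$.

Now $0=d(\psi_C\wedge\tau)=-d*\tau_0+3\,d*\tau_7$ shows that $d^*\tau_7=0$. So $\tau$ is closed and co-closed, and its component $\tau_7$ is harmonic. By \eqref{eq:liouville}, $\tau_7=0$. Thus $d\Lambda_\omega a=2\,d\tau=0$, contrary to the hypothesis.
\end{proof}

\section{Example: the Calabi metric over an intersection of two quadrics}

Let $(B,g_B,\omega_B)$ be a K\"ahler--Einstein Fano threefold with $\mathrm{Ric}=8g_B$. The unit circle bundle $\Sigma$ of the canonical bundle $K_B$ has the Sasaki--Einstein metric $\vartheta^2+g_B$, where $d\vartheta=2\omega_B$. Its cone is Calabi--Yau, with $\omega_C=r\,dr\wedge\vartheta+r^2\omega_B$. The total space $M=K_B$ is simply connected. Calabi's metric \cite{Ca} on $M$ gives a Calabi--Yau structure in $\cX_{-8}$.

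\subsection{Deformations of the cone from eigenforms on the base}

\begin{proposition}\label{prop:mode}
Let $m\in(0,8)$ be an eigenvalue of the Laplacian on 2-forms of $B$, and put $\lambda=\sqrt{1+m}-3\in(-2,0)$. Then there is an exact form $a\in\cK(\lambda)$ with $d\Lambda_\omega a\ne0$.
\end{proposition}
\begin{proof}
Let $\beta\ne0$ be a real eigenform. By the Weitzenb\"ock formula, $\Delta\ge8$ on 1-forms, and hence on functions of mean zero, while $\Delta\ge16$ on $(2,0)$-forms. The Laplacian commutes with $d^*$ and with the Lefschetz and type decompositions. So $\beta$ is a co-closed primitive $(1,1)$-form.

From $*_B\beta=-\omega_B\wedge\beta$ it follows that $d\beta$ is primitive, and then so is $*_Bd\beta$. The equation $d^*d\beta=m\beta$ reads $d*_Bd\beta=m\,\omega_B\wedge\beta$. Let $p=1+\sqrt{1+m}$, so that $p^2=2p+m$. Then
\begin{align*}
a&:=d\big(r^p(p\,\vartheta\wedge\beta+*_Bd\beta)\big)\\
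&\phantom{:}=p^2r^{p-1}dr\wedge\vartheta\wedge\beta+(2p+m)\,r^p\omega_B\wedge\beta+p\,r^{p-1}\big(dr\wedge*_Bd\beta-r\vartheta\wedge d\beta\big)\\
&\phantom{:}=p^2r^{p-2}\,\omega_C\wedge\beta+p\,r^{p-1}\big(dr\wedge*_Bd\beta-r\vartheta\wedge d\beta\big).
\end{align*}
The first term is anti-self-dual, because $\beta$ is a primitive $(1,1)$-form on $C$. The second is anti-self-dual, because $*_C(dr\wedge*_Bd\beta)=r\vartheta\wedge d\beta$, and it is primitive. So $a$ lies in $\cK(p-4)=\cK(\lambda)$, and $\Lambda_\omega a=2p^2r^{p-2}\beta$. This form is not closed, since $p>2$.
\end{proof}

\subsection{Small eigenvalues near a nodal threefold}

We use two facts about a Gromov--Hausdorff limit $B_\infty$ of K\"ahler--Einstein Fano threefolds $B_n$.
\begin{enumerate}
\item[(a)] $B_\infty$ is a normal projective variety, and the metrics converge smoothly on compact subsets of its smooth locus $B^\circ$ \cite{DS}.
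\item[(b)] At an ordinary double point the tangent cone is the Stenzel cone $dr^2+r^2g_\Gamma$ over $\Gamma=S^2\times S^3$ \cite{LWX}. The limit metric converges to it at a polynomial rate, by \cite[Theorem 1.1]{CS} and its corollary for cones with smooth link, which extend \cite{HS}. In particular, a punctured neighbourhood of the point is diffeomorphic to $(0,r_0)\times\Gamma$ with a metric uniformly equivalent to the cone metric.
\end{enumerate}

\begin{proposition}\label{prop:small}
Suppose that all singularities of $B_\infty$ are ordinary double points, and that $b_2(B^\circ)>b_2(B_n)$ for all $n$. Then the smallest eigenvalue $m_n>0$ of the Laplacian on co-exact 2-forms of $B_n$ tends to $0$.
\end{proposition}
\begin{proof}
Let $b=b_2(B^\circ)$. Choose closed 2-forms $\theta_1,\dots,\theta_b$ on $B^\circ$ which represent a basis of $H^2(B^\circ)$ and which are pulled back from $\Gamma$ near each node. By (b), $|\theta_i|\le cr^{-2}$ there. By Poincar\'e duality there are closed compactly supported 4-forms $\Xi_j$ with $\int\theta_i\wedge\Xi_j=\delta_{ij}$.

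For large $N$ let $f_N$ be a function on $B^\circ$ which vanishes where $r\le e^{-2N}$, equals $1$ outside $\{r\le e^{-N}\}$, and satisfies $|df_N|\le c/(Nr)$. We may assume that $f_N=1$ on the supports of the $\Xi_j$. Then
\begin{equation}\label{eq:cutoff}
\|d(f_N\theta_i)\|_{L^2}^2\le\frac{c}{N^2}\int_{e^{-2N}}^{e^{-N}}r^{-2}\,r^{-4}\,r^5\,dr=\frac cN .
\end{equation}

Fix $N$. By (a), for large $n$ we can regard $f_N\theta_i$ and $\Xi_j$ as forms on $B_n$, and their norms converge to those on $B^\circ$. Since $b>b_2(B_n)=b_4(B_n)$, there is a unit vector $(t_j)\in\mathbb{R}^b$, depending on $n$, such that $\Xi=\sum t_j\Xi_j$ is exact on $B_n$. Put $\theta=\sum t_jf_N\theta_j$, and let $\theta'$ be its co-exact part on $B_n$. As $\theta-\theta'$ is closed and $\Xi$ is exact,
\[
1=\int_{B_n}\theta\wedge\Xi=\int_{B_n}\theta'\wedge\Xi\le\|\theta'\|_{L^2}\|\Xi\|_{L^2}\le m_n^{-1/2}\|d\theta\|_{L^2}\|\Xi\|_{L^2}.
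\]
With \eqref{eq:cutoff} this gives $\limsup m_n\le c'/N$, where $c'$ does not depend on $N$. Now let $N\to\infty$.
\end{proof}

\subsection{Metrics with holonomy Spin(7)}

Fix distinct complex numbers $u_1,\dots,u_5$. For $u_0\in\mathbb{C}$ let
\[
B(u_0)=\Big\{\sum_{i=0}^5z_i^2=0,\quad\sum_{i=0}^5u_iz_i^2=0\Big\}\subset\mathbb{P}^5 .
\]
If all the $u_i$ are distinct, this is a smooth Fano threefold with $b_2=1$ and $b_3=4$. Spotti--Sun \cite[Theorem 1.1 and Section 4]{SS} proved that the Gromov--Hausdorff compactification of the moduli space of K\"ahler--Einstein intersections of two quadrics is their GIT quotient. A diagonal pencil in which no three of the $u_i$ coincide is GIT polystable. So the smooth $B(u_0)$ are K\"ahler--Einstein, and they converge to $B_\infty=B(u_1)$ as $u_0\to u_1$.

\begin{lemma}\label{lem:quadrics}
The only singularities of $B_\infty$ are two ordinary double points, and $b_2(B^\circ)\ge2$. For smooth $B(u_0)$ the associated cone has holonomy exactly $\SU(4)$.
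\end{lemma}
\begin{proof}
On $B_\infty$ the second equation can be replaced by $Q=\sum_{i=2}^5(u_i-u_1)z_i^2=0$, and $Q$ has rank 4. By the Jacobian criterion the singular points are $[1:\pm\sqrt{-1}:0:0:0:0]$. Near them $z_2,\dots,z_5$ are coordinates on the first quadric, so they are ordinary double points.

The projection $[z_2:\dots:z_5]$ maps $B^\circ$ to the smooth quadric surface $\{Q=0\}\cong\mathbb{P}^1\times\mathbb{P}^1$. Its restriction to the compact surface $\{z_0=0\}\subset B^\circ$ is a branched double cover. So pull-back is injective on $H^2$, and $b_2(B^\circ)\ge2$.

A cone over a compact manifold is flat or locally irreducible \cite{Ga}. If its holonomy is a proper subgroup of $\SU(4)$, the restricted holonomy is therefore trivial or $\Sp(2)$. The universal cover of $\Sigma$ is then 3-Sasakian, and $b_3(\Sigma)=0$ by \cite{GS}. But the Gysin sequence gives $b_3(\Sigma)=b_3(B(u_0))=4$.
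\end{proof}

\begin{theorem}\label{thm:examples}
Let $\nu\in(-2,0)$, and let $u_0\ne u_1$ be sufficiently close to $u_1$. Let $M$ be the total space of the canonical bundle of $B(u_0)$. Then there is a smooth path $\psi(t)$, $|t|<\varepsilon$, in $\cX_\nu$ such that $\psi(0)$ is the Calabi--Yau structure of Calabi's metric and $\psi(t)$ has holonomy exactly Spin(7) for every $t\ne0$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:small} and Lemma \ref{lem:quadrics}, the Laplacian on 2-forms of $B(u_0)$ has an eigenvalue $m>0$ so small that $\lambda=\sqrt{1+m}-3<\min(\nu,-1)$. Let $a_*=d\zeta\in\cK(\lambda)$ be the form given by Proposition \ref{prop:mode}, with $\zeta$ homogeneous. Let $\psi\in\cX_{-8}$ be Calabi's structure. We apply Section \ref{sec:slice} to $\psi$ at the rate $\lambda$, with $-4<\sigma<\lambda<\mu<-1$. Then $\cV_\mu=0$, $H=\cH_\mu$ and $Z=U$.

The closed form $\theta=d(\chi\zeta)$ equals $a_*$ near infinity. So its self-dual part $\theta_+$ with respect to $\psi$ is $O(r^{\lambda-8})$. Lemma \ref{lem:surj} gives $\eta\in\cC^\infty_\sigma(\Lambda^4_-)$ with $d\eta=d\theta_+$. Then $\gamma=\theta_-+\eta$ is closed and anti-self-dual, and $\gamma=a_*+O(r^\sigma)$. In particular $\gamma\in H$.

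Put $\psi(t)=\psi_{t\gamma}\in\cX_\lambda\subset\cX_\nu$. By Proposition \ref{prop:family},
\[
\psi(t)=\psi_C+a(t\gamma)+O(r^\sigma),\qquad a(t\gamma)=t\,a_*+O(t^2)\ \text{ in }\cK(\lambda).
\]
Hence $d\Lambda_\omega a(t\gamma)\ne0$ for small $t\ne0$. By Lemma \ref{lem:quadrics} and Proposition \ref{prop:criterion}, $\psi(t)$ has holonomy Spin(7).
\end{proof}

\end{document}
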